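\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{Coupling by factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given finitely many random variables with an arbitrary joint law, we look for i.i.d.\ fields on a countably infinite group, one for each variable, that have exactly this joint law at every site, and one of which determines the others equivariantly. We prove that the field of $\xi$ can be made to determine the others if $H(\xi\mid\eta)\ge H(\eta\mid\xi)$ for each of the other variables $\eta$. This can be arranged for all such $\xi$ at once, and with any $k$ sites independent. The condition is necessary on amenable groups, and we find the exact condition on nonamenable groups as well. On a sofic group, a coupling of two standard probability spaces is the one-site law of an isomorphism between their Bernoulli shifts if and only if its two conditional entropies are equal. Independent couplings give the isomorphism theorems of Ornstein, Bowen and Seward. Monotone couplings explain why a Poisson process can be split by a factor but not thickened.
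\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Gamma$ be a countably infinite group with identity $e$. We call its elements \emph{sites}, and let it act on configurations by $(gx)_h=x_{g^{-1}h}$. Let $\xi=(\xi^1,\dots,\xi^m)$ be random variables with values in standard Borel spaces and with an arbitrary joint law $\rho$. A \emph{realization} of $\xi$ is a random field $Z=(X^1,\dots,X^m)$ on $\Gamma$ with invariant law, such that $Z_e$ has law $\rho$ and each field $X^i$, taken by itself, is i.i.d. We say that $X^i$ \emph{generates} if $Z$ is a.s.\ a measurable function of $X^i$. By invariance the function can be chosen to commute with $\Gamma$, so that every $X^j$ is then a \emph{factor} of $X^i$. If $X^j$ also generates, the factor map is an \emph{isomorphism} of Bernoulli shifts.

The \emph{conditional entropy} $H(\xi^i\mid\xi^j)\in[0,\infty]$ is the expected Shannon entropy of the conditional law of $\xi^i$ given $\xi^j$, where a law that is not purely atomic has infinite entropy. Call the index $i$ \emph{dominant} if
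\[
H(\xi^i\mid\xi^j)\ge H(\xi^j\mid\xi^i)\qquad\text{for all }j.
\]
When all the variables have finite entropy, this just says that $\xi^i$ has the largest entropy. In general it is a property of the coupling.

The principal theorem of this paper is as follows.

\begin{theorem}\label{main}
For every countably infinite group $\Gamma$, every $\xi$ and every $k\ge1$, there is a realization $Z$ of $\xi$ such that $X^i$ generates for every dominant index $i$, and such that the values of $Z$ at any $k$ distinct sites are independent.
\end{theorem}

Thus a coupling that needs extra randomness at a single site can be carried out exactly on the whole group with no extra randomness, and no $k$ sites reveal the difference. Moreover, the fields do not compete for entropy: the source is compared with each of the others separately. The hypothesis is sharp.

\begin{theorem}\label{converse}
Let $Z$ be a realization of $\xi$.
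\begin{enumerate}
\item[(a)] If $\Gamma$ is amenable and $X^i$ generates, then $i$ is dominant.
\item[(b)] If $\Gamma$ is sofic and both $X^i$ and $X^j$ generate, then $H(\xi^i\mid\xi^j)=H(\xi^j\mid\xi^i)$.
\end{enumerate}
\end{theorem}

On a nonamenable group a factor map can increase entropy \cite{OW,Bowen19}, so part (a) must fail there. It turns out that only a trivial obstruction survives.

\begin{theorem}\label{nonamen}
Let $\Gamma$ be nonamenable. There is a realization of $\xi$ in which $X^1$ generates if and only if, whenever $\xi^1$ is a.s.\ a function of $\xi^j$, also $\xi^j$ is a.s.\ a function of $\xi^1$.
\end{theorem}

Together these theorems determine, for every countably infinite group, which joint laws can be produced by factors. For two variables we obtain the following.

\begin{corollary}\label{two}
Let $(\xi,\eta)$ be any coupling of two laws $p$ and $q$ on standard Borel spaces. Consider equivariant maps $\phi$ that take $p^\Gamma$ to $q^\Gamma$ and for which $(x_e,\phi(x)_e)$ has the law of $(\xi,\eta)$.
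\begin{enumerate}
\item[(a)] For sofic $\Gamma$, there is such an isomorphism if and only if $H(\xi\mid\eta)=H(\eta\mid\xi)$.
\item[(b)] For amenable $\Gamma$, there is such a map if and only if $H(\xi\mid\eta)\ge H(\eta\mid\xi)$.
\end{enumerate}
\end{corollary}

For instance, let $\theta$ be uniform on $\R/\Z$, and let $\xi=2\theta$ and $\eta=3\theta$. Both variables are uniform, but $H(\xi\mid\eta)=\log3$ and $H(\eta\mid\xi)=\log2$. On $\Z$, this coupling comes from a factor map in one direction and not in the other.

When $\xi$ and $\eta$ are independent, the conditional entropies are the entropies of $p$ and $q$. So Theorem~\ref{main} contains the fact that Bernoulli shifts of equal base entropy are isomorphic. This is due to Ornstein \cite{O1,O2} for $\Z$, to Ornstein and Weiss \cite{OW} for amenable groups, and to Seward \cite{Seward}, completing work of Bowen \cite{Bowen12}, in general. Our proof uses none of these results. Theorem~\ref{main} also contains Sinai's factor theorem \cite{Sinai} for Bernoulli sources, while Theorem~\ref{converse}(b) contains the invariance of base entropy over sofic groups, proved by Bowen \cite{Bowen10} and Kerr and Li \cite{KL}.

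On $\Z$, Burton and Rothstein \cite{BR} showed that isomorphisms are dense among the ergodic joinings of two Bernoulli shifts of equal finite entropy; see also \cite{BKS}. Approximation does not preserve a constraint that must hold at every site, however. Such constraints were first studied by Ball \cite{BallIID}, who constructed monotone factors onto two-symbol shifts of lower entropy. Quas and Soo \cite{QS} treated two arbitrary finite alphabets on $\Z$ when the entropy strictly decreases, by a method that also allows relations other than an order. Soo \cite{Soo} found a monotone isomorphism in the case of two symbols. By Theorem~\ref{main}, between shifts of equal finite entropy, on any group, \emph{every} sitewise constraint that some coupling satisfies is satisfied by an isomorphism. Likewise, on finite alphabets, the optimal transport cost between $p$ and $q$ is attained by an isomorphism, whatever the cost function.

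Our starting point was the corresponding problem for Poisson processes, where both entropies are infinite. Ball \cite{BallP} thinned a Poisson process on the line by a factor. Holroyd, Lyons and Soo \cite{HLS} split a Poisson process on $\R^d$ into two Poisson processes by an isometry-equivariant factor, and asked whether points can be added instead. Gurel-Gurevich and Peled \cite{GGP} proved that they cannot, even if only $\Z^d$-equivariance is required. They went on to ask which relations between two probability spaces admit deterministic couplings. Theorems~\ref{main}--\ref{nonamen} answer the equivariant, sitewise form of that question.

To see how the Poisson results fit in, take $\Gamma=\Z^d$, and let $\xi\subset\eta$ be Poisson processes on the unit cube with intensities $\lambda<\lambda'$, coupled in any way. Then $H(\xi\mid\eta)\le\lambda'\log2$. On the other hand $H(\eta\mid\xi)=\infty$, since given that $\xi$ is empty, $\eta$ is nonempty with positive probability, and its law has no nonempty atom. So thickening is impossible, while splitting into any finite number of parts is possible. (We obtain only $\Z^d$-equivariance here, and so do not recover the full theorem of \cite{HLS}.) If instead $\xi$ and $\eta$ are formed by adding independent Poisson processes to a common one, then both conditional entropies are infinite. So as soon as an arbitrarily small fraction of the original points may be deleted, a Poisson process can be thickened, and even invertibly.

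Here are two consequences that need more than two variables. Write $H_2$ for the binary entropy function. On an amenable group, Bernoulli percolation of density $s=s_1+\dots+s_n$ can be partitioned by a factor into Bernoulli percolations of densities $s_1,\dots,s_n$ if and only if $H_2(s_i)\le H_2(s)$ for each $i$. Secondly, on every countably infinite group and for all $1\le r\le n$, there are $n$ jointly invariant i.i.d.\ fields of fair bits, any $r$ of which are independent and determine all the rest. For this, take $n$ independent fair bits, and let the variables $\xi^i$ be all their $r$-element subfamilies.

\section{Some remarks about the proofs}\label{remarks}

The maps of \cite{BallIID,BallP,HLS} are finitary, in the tradition of Keane and Smorodinsky \cite{KS}: each output value is a.s.\ determined by a finite part of the input. We begin by noting that no such construction can prove Theorem~\ref{main}.

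\begin{example}[An isomorphism that cannot be finitary]
Let $\xi$ be a fair bit. Independently of its value, let $\eta=\xi$ with probability $s$, and $\eta=*$ otherwise. For some $s\in(0,\frac12)$ the two entropies are equal, so the coupling comes from an isomorphism. Now let $(X,Y)$ be any realization, and let $x$ be a binary word on a finite set $F\ni e$. The event $\{Y|_F=x\}$ has positive probability, and it implies that $X|_F=x$ and $Y_e\ne*$. Hence no finite part of $X$ ever certifies that $Y_e=*$.
\end{example}

\subsection*{Conventions}
Every standard Borel space embeds in $C=\{0,1\}^\N$. We therefore assume that each $\xi^i$ takes values in $C$, and put $A=C^m$. We write $[a]_r$ for the first $r$ digits of $a\in C$, and apply this notation entrywise to tuples and configurations. An empty site carries the extra symbol $\varnothing$, with $[\varnothing]_r=\varnothing$.

A function of one or more configurations is \emph{local} if, for some $r$, it is determined by the first $r$ digits of the entries at finitely many sites. An equivariant map is local if its value at $e$ is. Under any probability measure, a finite-valued measurable function agrees with a local one outside an event of arbitrarily small probability. Two laws are \emph{within} $\eps$ if their total variation distance is at most $\eps$.

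By monotone convergence $H(\xi\mid\eta)=\lim_rH([\xi]_r\mid\eta)$, so the usual monotonicity and subadditivity of conditional entropy hold in our generality. We also use \emph{mass transport}: if $F(g,h)\ge0$ is a random function with diagonally invariant law, then $\E\sum_gF(e,g)=\E\sum_gF(g,e)$.

\subsection*{Finite blocks}
Let $\sigma$ be the law of an $m$-tuple. A finite or infinite family $(Z_t)$ of $m$-tuples, or its law, is \emph{$k$-admissible for $\sigma$} if
\begin{itemize}
\item each $Z_t$ has law $\sigma$, and any $k$ or fewer of the $Z_t$ are independent;
\item for each $i$, the $i$th entries of the $Z_t$ form an i.i.d.\ family $X^i$.
\end{itemize}
We regard such a law as the law of the new $m$-tuple $(X^1,\dots,X^m)$. Admissibility is then transitive: if $\tau$ is $k$-admissible for $\sigma$ and $\tau'$ is $k$-admissible for $\tau$, then $\tau'$ is $k$-admissible for $\sigma$. It is also preserved by mixtures. The following is the finite version of Theorem~\ref{main}.

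\begin{proposition}[Coupling on finite blocks]\label{block}
Suppose that the index $1$ is dominant for $\sigma$. Let $f$ be a finite-valued measurable function of an $m$-tuple, let $k\ge1$, and let $\eps>0$. There are a family $(Z_1,\dots,Z_n)$ that is $k$-admissible for $\sigma$ and functions $d_1,\dots,d_n$ such that
\[
\frac1n\sum_{t=1}^n\PP\bigl(f(Z_t)\ne d_t(X^1)\bigr)<\eps .
\]
\end{proposition}

\subsection*{Outline of the proofs}
To prove Proposition~\ref{block}, we extract from the first field some randomness that is hidden from the $j$th, and spend it elsewhere. We borrow two devices. Following Gurel-Gurevich and Peled \cite{GGP}, an extractor that is only almost hidden is corrected on a rare event. Following Holroyd, Lyons and Soo \cite{HLS}, variables hidden from different fields are added in a group, so that the sum is hidden from each. One such step removes only part of the extra randomness. We repeat it until some field has almost nothing left to hide. Dominance implies that this field is then almost determined by the first, so we merge the two and use induction on $m$.

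To pass from finite blocks to the group, we use Baire's theorem in a space of joinings, as in \cite{BR,BKS,QS,Soo}. The choice of space matters, since on a nonamenable group a general joining cannot be cut into blocks. We use the closure of the realizations that can be sampled in finitely many rounds, with the blocks of each round chosen in view of the earlier rounds and of a random seed. Each field is then exactly i.i.d.\ \emph{however the blocks are chosen}. Proposition~\ref{block} lets us remove almost all the randomness other than the seed. We then replace the seed by a function of markers in $X^1$, which can be found by inspecting a small fraction of the sites. The markers play the part of the selection rules of \cite{HLS} and of the common factors of \cite{Bowen12,Seward}. Unlike those common factors, they need to be visible in only one field at a time.

Apart from standard facts, the proof of Theorem~\ref{main} uses only a theorem of Ab\'ert and Weiss \cite{AW}. The proof of Theorem~\ref{nonamen} also uses one of Bowen \cite{Bowen19}. Both are stated where they are needed.

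\subsection*{Organization of the paper}
Theorem~\ref{converse} is proved in Section~\ref{secconverse}, and Proposition~\ref{block} in Section~\ref{secblock}. Section~\ref{secschemes} defines sampling schemes. Sections~\ref{secgroup} and~\ref{secmarkers} remove their two kinds of extra randomness, and Section~\ref{secmain} deduces Theorem~\ref{main}. Theorem~\ref{nonamen} is proved in Section~\ref{secnonamen}. We close with some questions in Section~\ref{secopen}.

\section{Proof of Theorem~\ref{converse}}\label{secconverse}

The idea is to compute one relative entropy in two ways.

\begin{lemma}\label{identity}
Let $(X_t,Y_t)_{t=1}^n$ be pairs, each with the law of $(\xi,\eta)$, such that $Y=(Y_t)$ is i.i.d. Let $D$ be the relative entropy of their joint law with respect to that of $n$ independent copies of $(\xi,\eta)$. If $H(\xi\mid\eta)<\infty$, then
\[
D=nH(\xi\mid\eta)-H(X\mid Y).
\]
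\end{lemma}

\begin{proof}
Put $\kappa(a\mid b)=\PP(\xi=a\mid\eta=b)$. Almost surely $\kappa(X_t\mid Y_t)>0$ for all $t$. The two laws have the same $Y$-marginal, so the first has density $\PP(X=x\mid Y=y)/\prod_t\kappa(x_t\mid y_t)$ with respect to the second. Take logarithms and expectations, noting that $H(X\mid Y)\le nH(\xi\mid\eta)<\infty$.
\end{proof}

In the rest of this section we write $(\xi,\eta)$ for $(\xi^i,\xi^j)$ and $(X,Y)$ for $(X^i,X^j)$.

\begin{proof}[Proof of Theorem~\ref{converse}(a)]
We may assume that $H(\xi\mid\eta)<\infty$. Let $F\subset\Gamma$ be finite. Apply Lemma~\ref{identity} on $F$, first to $(X,Y)$ and then to $([Y]_r,X)$. The second relative entropy is at most the first, by the data processing inequality. Hence
\[
|F|\,H([\eta]_r\mid\xi)-H\bigl([Y|_F]_r\bigm|X|_F\bigr)\le|F|\,H(\xi\mid\eta).
\]
Since $X$ generates, for each $\eps>0$ there is a finite $K$ with $H([Y_e]_r\mid X|_K)<\eps$. By amenability we can choose $F$ so that $gK\subset F$ for all but $\eps|F|$ sites $g\in F$. The subtracted term is then at most $\eps|F|(1+r\log2)$. Let $\eps\to0$ and then $r\to\infty$.
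\end{proof}

Recall that $\Gamma$ is \emph{sofic} if, for every finite $K\subset\Gamma$ and $\delta>0$, there are a finite set $V$ and permutations $v\mapsto v\cdot g$ of $V$, for $g\in\Gamma$, with the following property. For all but $\delta|V|$ points $v$, we have $v\cdot e=v$ and $(v\cdot g)\cdot h=v\cdot(gh)$ for $g,h\in K$, and the points $v\cdot g$, $g\in K$, are distinct.

\begin{proof}[Proof of Theorem~\ref{converse}(b)]
By symmetry it suffices to show that $H(\xi\mid\eta)\le H(\eta\mid\xi)$ when the right side is finite. Put $w(b\mid a)=\PP(\eta=b\mid\xi=a)$, and let $b_0(a)$ be a heaviest atom of this conditional law, chosen measurably. Fix $r$, $L$ and $\eps\in(0,\frac14)$. Since $Y$ generates, there is a local function $d$, reading a finite set $K_1\ni e$, with $\PP(d(Y)\ne[X_e]_r)<\eps$. Let $0<\delta<\eps/|K_1|$.

We first find a Borel function $\psi$ of the restriction of $X$ to a finite set $K_2\ni e$ such that
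\begin{equation}\label{psi}
\PP(\psi(X)\ne Y_e)<\delta,\qquad
\E\bigl[-\log w(\psi(X)\mid X_e)\bigr]\le H(\eta\mid\xi)+\delta .
\end{equation}
Choose $c\in(0,1)$ with $\PP(w(Y_e\mid X_e)<c)<\delta/2$. At most $1/c$ atoms of $w(\cdot\mid X_e)$ have mass at least $c$. Which of them, if any, equals $Y_e$ is a finite-valued function of $X$. Guess it by a local function, and output $b_0(X_e)$ whenever the guess does not name such an atom. Measured by $-\log w(\cdot\mid X_e)$, the default costs no more than $Y_e$, and any other wrong guess costs at most $\log(1/c)$. So a sufficiently accurate guess gives \eqref{psi}. Setting $Y'_g=\psi(g^{-1}X)$, we have $\PP(d(Y')\ne[X_e]_r)<2\eps$.

Now let $V$ be as in the definition of soficity, and let $(\wt X_v)_{v\in V}$ be i.i.d.\ copies of $\xi$. If $v\cdot e=v$ and the points $v\cdot h$, $h\in K_2$, are distinct, let $\wt Y_v$ be the value of $\psi$ at $(\wt X_{v\cdot h})_{h\in K_2}$. Otherwise let $\wt Y_v=b_0(\wt X_v)$. Call $v$ \emph{good} if $v\cdot e=v$ and $(\wt X_v,(\wt Y_{v\cdot g})_{g\in K_1})$ has the law of $(X_e,Y'|_{K_1})$. We can choose $V$ so that all but $\delta|V|$ points are good.

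Let $D$ be the relative entropy of the law of $(\wt X,\wt Y)$ with respect to that of independent copies of $(\xi,\eta)$. Since $\wt X$ is i.i.d.\ and determines $\wt Y$,
\[
D=\sum_v\E\bigl[-\log w(\wt Y_v\mid\wt X_v)\bigr]\le|V|\bigl(H(\eta\mid\xi)+\delta\bigr).
\]
For a lower bound, put $\kappa(s\mid b)=\PP([\xi]_r=s\mid\eta=b)$. Replace $\wt X$ by $[\wt X]_r$, apply the chain rule, and drop the nonnegative contribution of the law of $\wt Y$. This gives
\[
D\ge\sum_v\E\bigl[-\log\kappa([\wt X_v]_r\mid\wt Y_v)\bigr]-H([\wt X]_r\mid\wt Y).
\]
Let $h_L=\E\min\{L,-\log\kappa([\xi]_r\mid\eta)\}$. Each term of the sum is nonnegative, and is at least $h_L-\delta L$ if $v$ is good. We bound the last entropy by applying Fano's inequality at each good point. Altogether
\[
h_L-2\delta L-H_2(2\eps)-(2\eps+\delta)r\log2\le H(\eta\mid\xi)+\delta .
\]
Let $\delta\to0$, $\eps\to0$, $L\to\infty$ and $r\to\infty$, in this order.
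\end{proof}

\section{Proof of Proposition~\ref{block}}\label{secblock}

We first check that dominance passes to blocks, after a small perturbation.

\begin{lemma}\label{inherit}
Suppose that the index $1$ is dominant for $\sigma$, and let $\tau$ be the law of a family of size $n$ that is $k$-admissible for $\sigma$. Then for $0<\eps<1$ the index $1$ is dominant for $(1-\eps)\tau+\eps\sigma^n$.
\end{lemma}

\begin{proof}
Let $\xi$ have law $\sigma$, let $(X^1,\dots,X^m)$ have the mixed law, and fix $j$. If $H(\xi^1\mid\xi^j)=\infty$, then conditioning on the component of the mixture shows that $H(X^1\mid X^j)=\infty$. Otherwise $H(\xi^j\mid\xi^1)$ is finite too. Lemma~\ref{identity} then applies in both directions and gives
\[
H(X^1\mid X^j)-H(X^j\mid X^1)=n\bigl(H(\xi^1\mid\xi^j)-H(\xi^j\mid\xi^1)\bigr)\ge0.\qedhere
\]
\end{proof}

The next two lemmas are exact forms of well-known results, on privacy amplification \cite{BBCM} and on channel simulation \cite{SV}. The correction at the end of the first proof is that of \cite{GGP}.

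\begin{lemma}[Extraction]\label{extract}
Let $0<R<H(\xi\mid\eta)$ and $Q=\lceil e^{Rn}\rceil$, and let $(X,Y)$ consist of $n$ independent copies of $(\xi,\eta)$. Using additional randomness, one can define a uniform element $V$ of $\Z/Q\Z$ that is independent of $Y$ and that agrees with a function of $X$ with probability tending to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Choose $r$ and $R'$ with $R<R'<H([\xi]_r\mid\eta)$. Restrict the conditional law of $[X]_r$ given $Y=y$ to the words of mass at most $e^{-R'n}$. Call the resulting measure $\mu_y$, and its total mass $|\mu_y|$. By the law of large numbers $\E|\mu_Y|\to1$.

Let $u$ be a uniformly random function from words to $\Z/Q\Z$. For fixed $y$ and $v$, the variable $\mu_y(u=v)$ has mean $|\mu_y|/Q$ and variance at most $e^{-R'n}/Q$. Therefore
\[
\E\sum_v\bigl|\mu_y(u=v)-|\mu_y|/Q\bigr|\le(Qe^{-R'n})^{1/2}\to0 .
\]
So for some deterministic $u$, the expected total variation distance between the conditional law of $u([X]_r)$ given $Y$ and the uniform law tends to $0$. Obtain $V$ by coupling these two laws maximally, conditionally on $Y$.
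\end{proof}

\begin{lemma}[Simulation]\label{simulate}
Let $\xi$ be an $m$-tuple, let $f$ be finite-valued, and let $R>H(f(\xi)\mid\xi^1)$. Let $X^1$ consist of $n$ independent copies of $\xi^1$. Let $V$ be independent of $X^1$ and uniform on a set of size $Q\ge e^{Rn}$. Using $V$ and additional randomness, one can extend $X^1$ to independent copies $Z_1,\dots,Z_n$ of $\xi$, in such a way that the word $(f(Z_t))_{t\le n}$ agrees with a function of $(X^1,V)$ with probability tending to $1$.
\end{lemma}

\begin{proof}
Choose $R'$ with $H(f(\xi)\mid\xi^1)<R'<R$. Let $\mu_x$ be the required conditional law of the word given $X^1=x$. To each word $w$ allot $\lfloor Q\mu_x(w)\rfloor$ values of $V$. If $V$ is allotted to a word, take that word. Otherwise sample one in proportion to the mass that is left over. The word then has law $\mu_x$, and we sample the $Z_t$ from their conditional law given it and $X^1$.

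At most $e^{R'n}$ words have $\mu_x(w)\ge e^{-R'n}$, and by the law of large numbers the expected mass of the other words tends to $0$. So $V$ is unallotted with probability at most $e^{R'n}/Q+o(1)$.
\end{proof}

We now combine the two lemmas, by means of the addition trick of \cite{HLS}. Put $\ell=k+m$.

\begin{lemma}[Transfer]\label{transfer}
Let $\xi$ and $\eta$ be $m$-tuples, where $m\ge2$, and let $f$ be finite-valued. Let $c,R>0$ satisfy
\[
cH(f(\eta)\mid\eta^1)<R<H(\xi^1\mid\xi^j)\qquad\text{for all }j\ge2 .
\]
One can couple $\ell N$ independent copies of $\xi$, the \emph{donors}, with $\lfloor cN\rfloor$ independent copies of $\eta$, the \emph{recipients}, so that:
\begin{enumerate}
\item[(a)] the family of first entries of the recipients is independent of the donors;
\item[(b)] for each $j\ge2$, the family of recipients is independent of the family of $j$th entries of the donors;
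\item[(c)] the family of recipients is independent of any $k$ donors;
\item[(d)] with probability tending to $1$ as $N\to\infty$, the list of values of $f$ on all the recipients agrees with a function of the first entries of the donors and recipients.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the donors into $\ell$ batches of size $N$. Label the batches by elements of $\{2,\dots,m\}$, using every label. Apply Lemma~\ref{extract} independently in each batch. From a batch $b$ with label $j$ we get a uniform variable $V_b\in\Z/Q\Z$, where $Q=\lceil e^{RN}\rceil$. It is independent of the $j$th entries of the batch, and with high probability agrees with a function of the first entries. Let $V=\sum_bV_b$.

If $b$ has label $j$, then $V_b$ is uniform given the $j$th entries of all the donors and all the other summands. So $V$ is uniform and independent of those entries. Any $k$ donors miss some batch, so in the same way $V$ is independent of them. Now sample the first entries of the recipients independently of everything so far. Complete them using $V$, by Lemma~\ref{simulate} with $R/c$ in place of $R$. Properties (a)--(d) follow.
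\end{proof}

By (a)--(c), if the laws of $\xi$ and $\eta$ are both $k$-admissible for a law $\sigma$, then the concatenation of all donors and recipients is $k$-admissible for $\sigma$.

\begin{lemma}\label{rate}
Suppose that the index $1$ is dominant for $\sigma$, and let $f$ be finite-valued. For a family $(Z_1,\dots,Z_n)$ that is $k$-admissible for $\sigma$, write $\zeta=(f(Z_t))_{t\le n}$, and call $H(\zeta\mid X^1)/n$ its \emph{rate}. The infimum of the rates of all such families is $0$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $\sigma$ and $f$ at once. The case $m=1$ is trivial. Let $m\ge2$, and suppose that the infimum is $\theta>0$. Let $h$ be the logarithm of the number of values of $f$, and put $c=\theta/(4h)$. Choose an admissible law $\tau$, of size $n$ say, with rate less than $\theta(1+c/\ell)$. Mixing it with $\sigma^n$ with weight $\eps$ raises the rate by at most $H_2(\eps)+\eps h$. So by Lemma~\ref{inherit} we may assume that the index $1$ is dominant for $\tau$.

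Suppose first that $H(X^1\mid X^j)>\theta n/3$ for all $j\ge2$. Since $cH(\zeta\mid X^1)\le\theta n/4$, Lemma~\ref{transfer} applies with $R=\theta n/3$, with donors and recipients of law $\tau$, and with $\zeta$ as the finite-valued function. It gives a family of size $(\ell N+\lfloor cN\rfloor)n$ that is admissible for $\sigma$. The donors contribute at most $\ell NH(\zeta\mid X^1)$ to its conditional entropy. The recipients contribute $o(N)$, by (d) and Fano's inequality. Its rate is thus at most $\ell/(\ell+c)+o(1)$ times that of $\tau$. For large $N$ this is less than $\theta$, a contradiction.

Hence $H(X^1\mid X^j)\le\theta n/3$ for some $j\ge2$, and by dominance
\begin{equation}\label{small}
H(X^j\mid X^1)\le\theta n/3 .
\end{equation}
Regard $\tau$ as the law of an $(m-1)$-tuple whose first entry is the pair $(X^1,X^j)$. This entry is dominant, since for every other index $i$,
\[
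H(X^1,X^j\mid X^i)\ge H(X^1\mid X^i)\ge H(X^i\mid X^1)\ge H(X^i\mid X^1,X^j).
\]
By induction there is a family of some size $N$, $k$-admissible for this $(m-1)$-tuple, such that $H(\bar\zeta\mid\bar X^1,\bar X^j)<\theta nN/3$. Here bars denote concatenation over the $N$ members. This is also a family of size $nN$ that is $k$-admissible for $\sigma$. By \eqref{small},
\[
H(\bar\zeta\mid\bar X^1)\le H(\bar X^j\mid\bar X^1)+H(\bar\zeta\mid\bar X^1,\bar X^j)<2\theta nN/3,
\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{block}]
Let $\xi$ have law $\sigma$. If $H(\xi^1\mid\xi^j)=0$ for some $j\ge2$, then by dominance $\xi^1$ and $\xi^j$ are functions of each other. We may discard such an index and restore it at the end, as a sitewise function of the first. If only the first index remains, take $n=1$.

Otherwise choose $R>0$ smaller than every $H(\xi^1\mid\xi^j)$, $j\ge2$. By Lemma~\ref{rate} there is an admissible law $\tau$, of size $n$ say, with rate less than $\eps R/(2\ell)$. Apply Lemma~\ref{transfer} with donors of law $\sigma$, recipients of law $\tau$, the function $\zeta$, and $c=2\ell/(\eps n)$. The concatenation is $k$-admissible for $\sigma$. For large $N$ the donors make up less than a fraction $\eps/2$ of it. On the remainder, all the values of $f$ are given by a function of the first entries with probability greater than $1-\eps/2$.
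\end{proof}

\section{Sampling schemes}\label{secschemes}

From now on $\xi$, its law $\rho$, and $k$ are fixed. A \emph{block} is an ordered list $(g_1,\dots,g_n)$ of distinct sites, together with a law on $A^n$ that is $k$-admissible for $\rho$, called its \emph{type}. The group translates blocks by left multiplication. A \emph{record} of length $t$ is a list
\[
\omega_t=(W,Z(1),\dots,Z(t)),
\]
where $W\in C^\Gamma$ is the \emph{seed} and each $Z(s)$ belongs to $(A\cup\{\varnothing\})^\Gamma$. Let $Z(0)$ be the empty configuration. A \emph{rule} for round $t$ selects a family of blocks for every record of length $t-1$, subject to the following conditions.
\begin{enumerate}
\item[(a)] The selected blocks are disjoint, and their sites are empty in $Z(t-1)$.
\item[(b)] The selection is equivariant.
\item[(c)] Only finitely many blocks containing $e$ are ever selected, and whether a given block is selected is a local function of the record.
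\end{enumerate}

A \emph{scheme} is a sequence of rules for rounds $1,\dots,T$, the last of which always covers all the empty sites. To run it, let $W$ be i.i.d.\ and uniform on $C$. Given $\omega_{t-1}$, obtain $Z(t)$ from $Z(t-1)$ by filling the selected blocks independently, each according to its type. The \emph{output} is $Z=Z(T)=(X^1,\dots,X^m)$. The law of the whole record is invariant.

\begin{lemma}\label{exact}
The output of every scheme is $k$-admissible for $\rho$.
\end{lemma}

\begin{proof}
Form $\hat Z(t)$ by filling the empty sites of $Z(t)$ with independent copies of $\xi$. Let $\pi$ be either the projection to the $i$th field, or the restriction to a fixed set of at most $k$ sites. On each block, $\pi$ does not distinguish the type from a product of copies of $\rho$. Hence $\pi\hat Z(t)$ and $\pi\hat Z(t-1)$ have the same conditional law given $\omega_{t-1}$. It follows that $\pi Z$ has the law of $\pi\hat Z(0)$, and $\hat Z(0)$ has law $\rho^\Gamma$.
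\end{proof}

Let $K\subset\Gamma$ be finite. By (c) there are finite sets $K=K_T\subset K_{T-1}\subset\dots\subset K_0$ such that the blocks of round $t$ that meet $K_t$ lie in $K_{t-1}$ and are determined by $\omega_{t-1}|_{K_{t-1}}$. We call these sets the \emph{windows} for $K$. The set $K_t$ depends only on $K$ and on the rules after round $t$. Given those rules, the law of $\omega_t|_{K_t}$ determines the law of $\omega_T|_K$.

\section{Grouping the blocks}\label{secgroup}

In this section we make the output almost a function of the first field and the seed.

\begin{proposition}\label{givenseed}
Suppose that the index $1$ is dominant for $\rho$. Given a scheme, a finite set $K$, and $r$ and $\eps>0$, there is another scheme such that
\begin{enumerate}
\item[(a)] the laws of the two outputs on $K$ are within $\eps$;
\item[(b)] in the new scheme, $[Z_e]_r$ agrees with a local function of $(W,X^1)$ with probability at least $1-\eps$.
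\end{enumerate}
\end{proposition}

To apply Proposition~\ref{block}, we need many blocks of the same type.

\begin{lemma}[Grouping]\label{grouping}
Consider round $t$ of a scheme. Let an integer $N_\tau\ge1$ be given for each of its types $\tau$, and let $\eps>0$. Some of the selected blocks can be arranged in disjoint ordered groups, each consisting of $N_\tau$ blocks of a common type $\tau$, as a local equivariant function of $\omega_{t-1}$, so that $e$ lies in an ungrouped selected block with probability less than $\eps$.
\end{lemma}

\begin{proof}
Call a site a \emph{center} if its seed begins with $j$ zeros, and put $\delta=2^{-j}$. Choose distinct $f_1,\dots,f_L\in\Gamma$ with $(1-\delta)^L<\delta$. Assign a selected block with first site $g$ to the first center among $gf_1,\dots,gf_L$, if there is one. Distinct blocks assigned to the same center use distinct $f_l$, so they are ordered by the index $l$. Going in this order, divide those of type $\tau$ into groups of $N_\tau$, leaving fewer than $N_\tau$ over.

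Let $n_0$ be the largest size of a block. By mass transport, $e$ lies in an unassigned block with probability at most $n_0\delta$, and in a leftover block with probability at most $n_0\delta\sum_\tau N_\tau$. Take $j$ large.
\end{proof}

\begin{lemma}\label{oneround}
Suppose that the index $1$ is dominant for every type in round $t$ of a scheme. Given a finite $K$, and $r$ and $\eps>0$, we can change the rule for round $t$ alone, so that the law of $\omega_T|_K$ is unchanged, and so that $[Z(t)_e]_r$ agrees with a local function of $(\omega_{t-1},X^1)$ with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Let $K_t$ be the window for $K$, and put $k'=\max(k,|K_t|)$. Apply Proposition~\ref{block} to each type $\tau$ of round $t$, with $k'$, $\eps/2$ and the function $[\,\cdot\,]_r$. We obtain a law $\hat\tau$ for $N_\tau$ blocks of type $\tau$, together with decoding functions, which we may take to be local. By transitivity $\hat\tau$ is $k$-admissible for $\rho$.

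Form groups by Lemma~\ref{grouping}, with $\eps/2$. The new rule selects the concatenation of each group as one block of type $\hat\tau$, and keeps the ungrouped blocks as they were. At most $k'$ of the old blocks meet $K_t$. Given $\omega_{t-1}$, their contents are therefore still independent, with their old types as laws. So the law of $\omega_t|_{K_t}$ is unchanged, and hence so is that of $\omega_T|_K$.

If $e$ lies in no selected block, then $Z(t)_e=Z(t-1)_e$. If it lies in a group, we find the group from $\omega_{t-1}$ and apply the decoding functions to the values of $X^1$ on it. Given $\omega_{t-1}$, the expected fraction of wrongly decoded sites in a group is less than $\eps/2$. By mass transport, $e$ is wrongly decoded with probability at most $\eps/2$. The remaining case, that $e$ is in an ungrouped block, has probability less than $\eps/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{givenseed}]
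First mix every type with the corresponding power of $\rho$, with weight $\eps/(T|K_0|)$. In each round at most $|K_0|$ blocks meet the window, so the law of $Z|_K$ changes by at most $\eps$. By Lemma~\ref{inherit}, the index $1$ is now dominant for all types.

We next change the rules one at a time, starting from the last, without any further change in the law of $Z|_K$. Suppose that the rules after round $t$ have been changed so that, for some local $d_t$,
\begin{equation}\label{downward}
\PP\bigl([Z_e]_r\ne d_t(\omega_t,X^1)\bigr)\le(T-t)\eps/T .
\end{equation}
For $t=T$ this is trivial. Say that $d_t$ reads $r'$ digits on the set $K'\ni e$. Apply Lemma~\ref{oneround} to round $t$, with $K\cup K'$, $r'$ and $\eps/(T|K'|)$. The event in \eqref{downward} depends only on $\omega_T|_{K'}$, so its probability is unchanged. In $d_t$, replace each entry of $Z(t)$ by the appropriate translate of the local function given by the lemma. This yields \eqref{downward} for $t-1$. The case $t=0$ is (b).
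\end{proof}

\section{Construction of markers}\label{secmarkers}

It remains to remove the seed. We use the following result, which is Theorem~1 of \cite{AW} in the form established in its proof.

\begin{theorem}[Ab\'ert and Weiss]\label{abertweiss}
Let $\Gamma$ act on a standard probability space $(\Omega,\mu)$, preserving $\mu$ and essentially freely. For every finite set $\Lambda$, finite $K\subset\Gamma$ and $\eps>0$, there is a measurable $\psi\colon\Omega\to\Lambda$ such that the law of $(\psi(g^{-1}\omega))_{g\in K}$ is within $\eps$ of the uniform law on $\Lambda^K$.
\end{theorem}

So any free factor of $X^1$ can imitate the seed. We need one that can be read off while almost all the sites are still empty.

\begin{lemma}[Markers]\label{markers}
Suppose that $\xi^1$ is not a.s.\ constant. Let $K$ be finite, and let $r$ and $\eps>0$ be given. There are rules for two rounds, selecting only single sites, and a field $\wt W\in C^\Gamma$ that is a local equivariant function of $\omega_2$, such that:
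\begin{enumerate}
\item[(a)] the set $S$ of sites filled in these rounds satisfies $\PP(e\in S)<\eps$;
\item[(b)] the law of $[\wt W]_r$ on $K$ is within $\eps$ of the uniform law;
\item[(c)] however the other sites are filled, $\wt W$ is also a fixed local equivariant function of $X^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a digit of $\xi^1$ that equals $1$ with some probability $\alpha\in(0,1)$. Call a site $g$ \emph{black} if that digit of $X^1_g$ is $1$, and \emph{white} otherwise.

There are arbitrarily large finite sets $F$ with $gF\ne F$ for all $g\ne e$. Indeed, let $F=F_0\cup\{x\}$, where $|F_0|\ge2$ and $x\notin F_0F_0^{-1}F_0$. If $gF=F$, then $g$ maps some element of $F_0$ into $F_0$, so $g\in F_0F_0^{-1}$. Then $x\notin gF_0$, so $gx=x$ and $g=e$. For such an $F$, define the set of \emph{markers}
\[
M=\{g:\text{all sites of $gF$ are black}\}.
\]

In round 1, fill the sites whose seed begins with $j$ zeros, and put $\delta=2^{-j}$. In round 2, fill the remaining sites of every translate $gF$ in which no white site has been seen. Then
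\[
\PP(e\in S)\le\delta+|F|\bigl(1-\delta(1-\alpha)\bigr)^{|F|},
\]
which is less than $\eps$ if first $j$ and then $|F|$ is large. After round 2, every translate of $F$ either is completely filled or contains a filled white site. So $M$ is a local equivariant function of $\omega_2$, as well as of $X^1$.

We claim that $\Gamma$ acts essentially freely on the law of $M$. Fill the other sites singly, so that $X^1$ is i.i.d.\ by Lemma~\ref{exact}. Fix $g\ne e$. For every $h$ we have $ghF\ne hF$, so the event $\{h\in M,\ gh\notin M\}$ has probability at least $\alpha^{|F|}(1-\alpha)$. There are infinitely many $h$ for which the sets $hF\cup ghF$ are pairwise disjoint, and the corresponding events are independent. Thus $gM\ne M$ a.s.

Apply Theorem~\ref{abertweiss} to the law of $M$, with $\Lambda=\{0,1\}^r$ and $\eps/2$, and approximate $\psi$ by a local function with error less than $\eps/(2|K|)$. Let $\wt W_g$ be the value of this function at $g^{-1}M$, followed by zeros.
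\end{proof}

\begin{proposition}\label{noseed}
Suppose that $\xi^1$ is not a.s.\ constant. Consider a scheme with seed $W$ and output $Z$. Let $K$ be finite, and let $r$ and $\eps>0$ be given. There are a scheme with output $Z'$, and a local equivariant function $\wt W$ of the first field of $Z'$, such that the laws of $([\wt W]_r,Z')$ and $([W]_r,Z)$ on $K$ are within $\eps$.
\end{proposition}

\begin{proof}
Increase $r$ so that the old rules read only $r$ digits of the seed. Let $K_T,\dots,K_0$ be the windows for $K$. The new scheme begins with the two rounds of Lemma~\ref{markers}, applied with $K_0$, $r$ and $\eps/(1+|K_0|)$.

In round $t+2$, for $1\le t\le T$, apply the old rule for round $t$ to the \emph{virtual record} $(\wt W,\wt Z(1),\dots,\wt Z(t-1))$. Here $\wt Z(s)$ is the configuration after round $s+2$ with the sites of $S$ erased. Discard any selected block that meets $S$. In a final round, fill the remaining sites singly. These are valid rules.

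Condition on the first two rounds, and suppose that $S\cap K_0=\varnothing$. Then no block of round $t+2$ that meets $K_t$ is discarded. By induction on $t$, the configurations $\wt Z(1),\dots,\wt Z(t)$ have the same joint law on $K_t$ as they would in the old scheme run from the seed $\wt W$. In particular, $K$ is filled by round $T+2$. Since $\PP(S\cap K_0\ne\varnothing)\le|K_0|\,\PP(e\in S)$, parts (a) and (b) of Lemma~\ref{markers} give the result.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\xi^i$ is a.s.\ constant for a dominant $i$, then all the variables are constant and there is nothing to prove. Assume otherwise.

Let $\mathcal J$ be the weak$^*$ closure of the set of laws of outputs of schemes. It is a nonempty compact metrizable space. Invariance and $k$-admissibility are closed conditions. So by Lemma~\ref{exact}, every member of $\mathcal J$ is the law of a realization in which any $k$ sites are independent.

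For a dominant $i$ and $r\ge1$, let $\mathcal O(i,r)$ be the set of $\nu\in\mathcal J$ such that
\[
\nu\bigl([Z_e]_r\ne d(X^i)\bigr)<1/r\qquad\text{for some local }d.
\]
This set is open, because the event displayed is both open and closed.

We show that it is dense. We may take $i=1$. Start from any scheme, a finite $K\ni e$, and $\eps<1/(2r)$. By Proposition~\ref{givenseed}, at the cost of changing the law of $Z|_K$ by $\eps$, we can arrange that $[Z_e]_r=d(W,X^1)$ with probability at least $1-\eps$, for some local $d$. Now apply Proposition~\ref{noseed}, with a set and a number of digits large enough to include $K$ and everything that $d$ reads. In the resulting scheme, $[Z_e]_r=d(\wt W,X^1)$ with probability at least $1-2\eps$, and the right side is a local function of $X^1$ alone. So the law of its output lies in $\mathcal O(1,r)$, and on $K$ it is within $2\eps$ of the original law.

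By Baire's theorem, some $\nu$ belongs to $\mathcal O(i,r)$ for all dominant $i$ and all $r$. Under $\nu$, for each dominant $i$, every digit of $Z_e$ is a limit in probability of functions of $X^i$. Thus $Z_e=\phi_i(X^i)$ a.s.\ for a measurable $\phi_i$. By invariance, $Z_g=\phi_i(g^{-1}X^i)$ a.s.\ for all $g$.
\end{proof}

\section{Proof of Theorem~\ref{nonamen}}\label{secnonamen}

The condition is necessary. Indeed, if $\xi^1$ is a function of $\xi^j$, then the pairs $(X^1_g,X^j_g)$ are i.i.d.\ in every realization. So if $X^j_e$ is a function of $X^1$, then it is a function of $X^1_e$.

Now assume the condition. As in the proof of Proposition~\ref{block}, discard the indices $j\ge2$ for which $\xi^1$ and $\xi^j$ are functions of each other. We may then suppose that $m\ge2$, and fix $R$ with $0<R<H(\xi^1\mid\xi^j)$ for all $j\ge2$. Lemma~\ref{transfer} supplies hidden randomness at a small positive rate. We amplify it by the theorem of \cite{Bowen19} that all nontrivial Bernoulli shifts over a nonamenable group factor onto each other.

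\begin{theorem}[Bowen]\label{bowen}
Let $\Gamma$ be nonamenable, and let $B$ be an i.i.d.\ field of nonconstant bits. There is an equivariant Borel map $\beta$ such that $\beta(B)$ is i.i.d.\ and uniform on $C$.
\end{theorem}

Since $\beta$ need not be local, we work with a different class of realizations. For $D\subset\Gamma$, an \emph{input with holes $D$} is a pair $(X,U)$ of independent fields, where $X$ is empty on $D$ and consists of independent copies of $\xi^1$ elsewhere, and $U$ is i.i.d.\ and uniform on $C$. A \emph{filler} is an equivariant Borel map $\Phi$ with the following properties, for every $D$ and every input with holes $D$.
\begin{enumerate}
\item[(i)] The field $\Phi(X,U)$ is empty on $D$. Off $D$ it is $k$-admissible for $\rho$, and its first field is $X$.
\item[(ii)] For all $r$ and $\eps>0$, the variable $[\Phi(X,U)_e]_r$ agrees with probability at least $1-\eps$ with a local function of $(X,U)$, which may be chosen to be the same for all $D$.
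\end{enumerate}
One filler is obtained by using $U_g$ to sample $\xi$ given $\xi^1=X_g$, at each site $g\notin D$.

\begin{lemma}\label{filler}
Let $\Phi$ be a filler, let $K$ be finite, and let $r$ and $\eps\in(0,1)$ be given. There is a filler $\Phi'$ such that, for an input with no holes, the laws of $[\Phi'(X,U)]_r$ and $[\Phi(X,U)]_r$ on $K$ are within $7\eps$, and the former agrees on $K$ with a local function of $X$ with probability at least $1-7\eps$.
\end{lemma}

\begin{proof}
We make four choices, in order.

First, by (ii), choose a local $d$, reading a finite set $K_1\supset K$, that gives $[\Phi(X,U)]_r$ on $K$ with probability at least $1-\eps$, whatever the holes.

Second, choose $c$ with $\ell/c<\eps/|K_1|$, and a nonconstant bit $b$ with $cH(b)<R$. Let $\beta$ be given by Theorem~\ref{bowen} for an i.i.d.\ field $B$ of copies of $b$. Choose a finite $K_2\supset K_1$ such that the digits of $\beta(B)$ read by $d$ agree with a function of $B|_{K_2}$ with probability at least $1-\eps$. Put $\delta=\eps/|K_2|$.

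Third, apply Lemma~\ref{transfer} to $\xi$ and to a tuple whose second entry is $b$ and whose other entries are constant. For large $N$ it couples $\ell N$ donors with $L=\lfloor cN\rfloor$ independent copies of $b$, where $\ell N/L<\eps/|K_1|$. The list of bits is independent of the $j$th entries of the donors for each $j\ge2$, and of any $k$ donors. It agrees with a local function of the first entries with probability at least $1-\delta$. Call this coupling a \emph{package}.

Fourth, apply Lemma~\ref{grouping} to the rule that selects all single sites. It gives a local function of the seed that forms disjoint lists of $L$ sites, covering $e$ with probability greater than $1-\delta/2$. We shall apply this function to the field $\wt W$ of Lemma~\ref{markers}. Choose the parameters of that lemma so that $\PP(e\in S)<\delta/L$, and so that the resulting lists cover $e$ with probability greater than $1-\delta$.

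Given an input with holes $D$, we define $Z'=\Phi'(X,U)$ in three steps. We split $U$ into several independent uniform fields, which supply the seed and all the randomness below.
\begin{enumerate}
\item[1.] Run the two marker rounds, ignoring any selected site in $D$. Fill each other selected site $g$ by sampling $\xi$ given $\xi^1=X_g$. Let $S$ be the filled set. Compute $\wt W$ and the lists from the record, and discard the lists that meet $D\cup S$.
\item[2.] In each remaining list, take the first $\ell N$ sites as donors. Sample a package conditionally on their first entries, which are given by $X$. Write its $L$ bits on the $L$ sites of the list. Give all other sites of $\Gamma$ independent copies of $b$. Call the resulting field of bits $B$.
\item[3.] Let $D'$ consist of $D$, $S$ and the donors, and let $X'$ be $X$ erased on $D'$. Fill the sites outside $D'$ with $\Phi(X',\beta(B))$.
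\end{enumerate}

We check (i). Step 1 looks at $X$ only at sites chosen on the basis of earlier information. So given its record, the lists and $D'$ are fixed, and $X$ is still i.i.d.\ outside $D\cup S$. Under this conditioning, $(X',\beta(B))$ is an input with holes $D'$. It is independent of the $j$th entries of all the donors for each $j\ge2$, and of any $k$ donors. Hence $Z'$ is conditionally $k$-admissible outside $D\cup S$. The argument of Lemma~\ref{exact} now gives (i).

For (ii), apply (ii) for $\Phi$ under the same conditioning, and approximate $\beta$ by a local map. Up to an arbitrarily small error, uniformly in $D$, this expresses any finite number of digits of $Z'_e$ as a Borel function of $(X,U)$ on a finite set. As $D$ varies, $(X,U)$ has only finitely many laws on that set, so one local approximation serves for all $D$. Thus $\Phi'$ is a filler.

Now let $D=\varnothing$. By mass transport, $e$ is a donor with probability at most $\ell N/L$. So $D'$ meets $K_1$ with probability at most $2\eps$. It follows that the law of $d(X',\beta(B))$ is within $2\eps$ of that of $d(X,U)$, and that
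\[
[Z'|_K]_r=d(X',\beta(B))=d(X,\beta(B))
\]
with probability at least $1-3\eps$. This proves the first assertion.

For the second, recall that the lists, before any are discarded, are a local function of $X$. The bit at a given site can be read from $X$ unless the site lies in no list, or its list meets $S$, or its package is wrongly decoded. Each of these events has probability at most $\delta$, the second by mass transport. So $B|_{K_2}$ agrees with a local function of $X$ with probability at least $1-3\eps$. By the choice of $K_2$, the same holds for $d(X,\beta(B))$ with probability at least $1-4\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonamen}]
Only sufficiency remains. Let $\mathcal J'$ be the weak$^*$ closure of the laws of $\Phi(X,U)$, where $\Phi$ is a filler and the input has no holes. Its members are laws of realizations. By Lemma~\ref{filler}, the sets $\mathcal O(1,r)$, defined in $\mathcal J'$ as in Section~\ref{secmain}, are dense as well as open. Under any law in their intersection, $X^1$ generates.
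\end{proof}

\section{Open problems}\label{secopen}

Our arguments use the sites of a discrete group. It is natural to seek a version with the isometry-equivariance of \cite{HLS}. Here is a test case, whose $\Z^d$-equivariant form follows from Theorem~\ref{main}.

\begin{question}
Is there an isometry-invariant triple of homogeneous Poisson processes on $\R^d$ such that every point of their union belongs to exactly two of them, and each of them determines the other two?
\end{question}

The proof of Lemma~\ref{transfer} needs a separate batch of donors for each field.

\begin{question}
Does Theorem~\ref{main} hold for a countably infinite family of random variables?
\end{question}

Finally, Theorem~\ref{nonamen} concerns one generating field at a time.

\begin{question}
Let $\Gamma$ be sofic and nonamenable. Suppose that every index in a set $I$ satisfies the condition of Theorem~\ref{nonamen}, and that $H(\xi^i\mid\xi^j)=H(\xi^j\mid\xi^i)$ for all $i,j\in I$. Is there a realization in which $X^i$ generates for every $i\in I$?
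\end{question}

\begin{thebibliography}{99}

\bibitem{AW} M. Ab\'ert and B. Weiss (2013). Bernoulli actions are weakly contained in any free action. \emph{Ergodic Theory Dynam. Systems} \textbf{33} 323--333.

\bibitem{BallIID} K. Ball (2005). Monotone factors of i.i.d.\ processes. \emph{Israel J. Math.} \textbf{150} 205--227.

\bibitem{BallP} K. Ball (2005). Poisson thinning by monotone factors. \emph{Electron. Commun. Probab.} \textbf{10} 60--69.

\bibitem{BBCM} C. H. Bennett, G. Brassard, C. Cr\'epeau and U. M. Maurer (1995). Generalized privacy amplification. \emph{IEEE Trans. Inform. Theory} \textbf{41} 1915--1923.

\bibitem{Bowen10} L. Bowen (2010). Measure conjugacy invariants for actions of countable sofic groups. \emph{J. Amer. Math. Soc.} \textbf{23} 217--245.

\bibitem{Bowen12} L. Bowen (2012). Every countably infinite group is almost Ornstein. In \emph{Dynamical Systems and Group Actions}. Contemp. Math. \textbf{567} 67--78. Amer. Math. Soc., Providence, RI.

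\bibitem{Bowen19} L. Bowen (2019). Finitary random interlacements and the Gaboriau--Lyons problem. \emph{Geom. Funct. Anal.} \textbf{29} 659--689.

\bibitem{BKS} R. Burton, M. Keane and J. Serafin (2000). Residuality of dynamical morphisms. \emph{Colloq. Math.} \textbf{84/85} 307--317.

\bibitem{BR} R. Burton and A. Rothstein (1977). Isomorphism theorems in ergodic theory. Technical report, Oregon State Univ.

\bibitem{GGP} O. Gurel-Gurevich and R. Peled (2013). Poisson thickening. \emph{Israel J. Math.} \textbf{196} 215--234.

\bibitem{HLS} A. E. Holroyd, R. Lyons and T. Soo (2011). Poisson splitting by factors. \emph{Ann. Probab.} \textbf{39} 1938--1982.

\bibitem{KS} M. Keane and M. Smorodinsky (1979). Bernoulli schemes of the same entropy are finitarily isomorphic. \emph{Ann. of Math. (2)} \textbf{109} 397--406.

\bibitem{KL} D. Kerr and H. Li (2011). Bernoulli actions and infinite entropy. \emph{Groups Geom. Dyn.} \textbf{5} 663--672.

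\bibitem{O1} D. Ornstein (1970). Bernoulli shifts with the same entropy are isomorphic. \emph{Adv. Math.} \textbf{4} 337--352.

\bibitem{O2} D. Ornstein (1970). Two Bernoulli shifts with infinite entropy are isomorphic. \emph{Adv. Math.} \textbf{5} 339--348.

\bibitem{OW} D. S. Ornstein and B. Weiss (1987). Entropy and isomorphism theorems for actions of amenable groups. \emph{J. Anal. Math.} \textbf{48} 1--141.

\bibitem{QS} A. Quas and T. Soo (2016). A monotone Sinai theorem. \emph{Ann. Probab.} \textbf{44} 107--130.

\bibitem{Seward} B. Seward (2022). Bernoulli shifts with bases of equal entropy are isomorphic. \emph{J. Mod. Dyn.} \textbf{18} 345--362.

\bibitem{Sinai} Ya. G. Sinai (1962). A weak isomorphism of transformations with invariant measure. \emph{Dokl. Akad. Nauk SSSR} \textbf{147} 797--800.

\bibitem{Soo} T. Soo (2017). A monotone isomorphism theorem. \emph{Probab. Theory Related Fields} \textbf{167} 1117--1136.

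\bibitem{SV} Y. Steinberg and S. Verd\'u (1994). Channel simulation and coding with side information. \emph{IEEE Trans. Inform. Theory} \textbf{40} 634--646.

\end{thebibliography}

\end{document}
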